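# A short proof of regularity for the large-portfolio SPDE with CIR volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Kolliopoulos stated that the large-portfolio limit of a Heston-type model with default has a density in weighted Sobolev spaces whenever $k\theta>\frac34\xi^2$. An erratum replaced this by a weaker theorem, proved with Malliavin calculus. We prove the original conclusion, in the original parameter range and for any correlation of the systemic noises. The proof consists of two elementary one-dimensional lemmas and a sum over dyadic scales.

## 1. Setting and results

Fix $k,\theta,\xi>0$ with $k\theta>\frac34\xi^2$, and fix $r\ge0$ and $\rho_1,\rho_2\in(-1,1)$. Put $\bar\rho_i=(1-\rho_i^2)^{1/2}$. (In [1] these coefficients are random, but the theorems are conditional on their values.) Let $h:(0,\infty)\to(0,\infty)$ be continuous with $h(y)\le C(1+y)^C$.

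The systemic Brownian motions $W^0,B^0$ have any correlation $\rho_3\in[-1,1]$. This pair, the Brownian motions $W^1$ and $B^1$, and the initial information $(\mathcal G,X_0,\sigma_0)$ are independent. Here $\mathcal G$ is a σ-algebra, $X_0,\sigma_0>0$, and $\sigma_0$ has all positive moments. Let
$$d\sigma_t=k(\theta-\sigma_t)\,dt+\xi\sqrt{\sigma_t}\,dB_t,\qquad B=\rho_2B^0+\bar\rho_2B^1,$$
$$X_t=X_0+Y_t,\qquad Y_t=\int_0^t\big(r-\tfrac12h^2(\sigma_s)\big)ds+\int_0^th(\sigma_s)\,(\rho_1dW^0_s+\bar\rho_1dW^1_s).$$
Let $\tau$ be the first zero of $X$, and let $\mathcal F^0$ be generated by $\mathcal G,W^0,B^0$. The large-portfolio limit is
$$\mu_t=P\big((X_t,\sigma_t)\in\cdot\,,\ \tau>t\mid\mathcal F^0\big).$$
Its SPDE, tested against $f\in C_b^2$ with $f(0,\cdot)=0$, is
$$d\mu_t(f)=\mu_t(\mathcal Lf)\,dt+\rho_1\mu_t(hf_x)\,dW^0_t+\xi\rho_2\,\mu_t(\sqrt y f_y)\,dB^0_t,\tag{1}$$
where, with $\rho=\xi\rho_1\rho_2\rho_3$,
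$$\mathcal Lf=(r-\tfrac12h^2)f_x+k(\theta-y)f_y+\tfrac12h^2f_{xx}+\tfrac12\xi^2yf_{yy}+\rho h\sqrt y f_{xy}.$$

Fix $T>0$. We write $\iint$ for integration over $x,y>0$, and $\|\cdot\|$ for the $L^2$ norm in $x$. Functions are extended by zero to $x<0$. Thus $H^1_0$ consists of the functions in $H^1(\mathbb R)$ that vanish for $x<0$. We use two hypotheses.

**(H1)** Given $\mathcal G$, the pair $(X_0,\sigma_0)$ has a density $U_0$, and $E\iint y^\alpha U_0^2<\infty$ for all $\alpha\ge0$.

**(H2)** $h(y')\le C(1+y)^Ch(y)$ for $y/2\le y'\le2y$, and $E\iint y^\alpha U_0^2/h<\infty$ for all $\alpha\ge0$.

**Theorem 1.** *Assume (H1). Then $\mu$ solves (1), and $\mu_t$ has a density $u_t$ with $u_t(\cdot,y)\in H^1_0$ for a.e. $(\omega,t,y)$. Moreover:*

* *(a) $\sup_{t\le T}E\iint y^\alpha u_t^2<\infty$ for all $\alpha\ge0$;*
* *(b) $E\int_0^T\!\iint y^\alpha h^2u_x^2<\infty$ for all $\alpha\ge\frac12$;*
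* *(c) under (H2), $E\int_0^T\!\iint y^\alpha h\,u_x^2<\infty$ for all $\alpha\ge0$.*

**Theorem 2.** *Let $\rho$ be any real number. Let $u$ be any adapted, possibly signed, function-valued solution of (1), with initial value $U_0$ and $u_t(\cdot,y)\in H_0^1$. If the right side below is finite, then the weak derivative $u_y$ exists and*
$$E\int_0^T\!\!\iint y^\alpha u_y^2\le CE\iint y^{\alpha-1}U_0^2+CE\int_0^T\!\!\iint\big[(y^{\alpha-2}+y^\alpha)u^2+y^{\alpha-1}h^2u_x^2\big].$$

### Relation to the original statements

The main results of [1] are its Theorems 4.3 and 5.2. Parts (a) and (c) give the conclusion of Theorem 4.3, which has the smaller weight $\min(h,1)$ in place of $h$. For $\alpha\ge2$, the right side in Theorem 2 is finite for our density and for every solution considered in Theorem 5.2. So Theorem 2 contains that theorem.

The printed hypotheses of Theorem 4.3 constrain only the marginals of $(X_0,\sigma_0)$, and $h$ is only said to have "enough regularity". Read literally, the theorem is false. Section 5 shows that (H1) is necessary for its conclusion, and that the integral condition in (H2) cannot be dropped. Hypothesis (H1) also appears in [1, Definition 5.1]. The doubling condition in (H2) is our reading of "enough regularity", and every power $y^\gamma$ satisfies it.

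If $h\ge c(1+y)^{-C}$, then (H2) follows from (H1). In the Heston case $h=\sqrt y$, both hold, for example, for nonrandom $U_0=u_0(x)p_0(y)$ with $u_0\in L^2$ and $p_0$ bounded.

### Previous results and what is new

The argument in [1] uses second-order Malliavin calculus, the constant-volatility theory of [4], approximation by piecewise constant volatilities, and weighted kernel smoothing. The erratum [2] reports a fatal mistake in the Malliavin step. It proves a replacement under these conditions:

* $k\theta/\xi^2>x^*\approx3.315$;
* $h$ and $\sigma_0$ are bounded away from $0$ and $\infty$ (though $\sigma_0$ need not have a density).

The bound there is $L^2$ in time rather than uniform. The $x$-derivative is controlled only when $\rho_3=0$, with the extra weight $\min(1,x)$, and for initial data in a weighted $H^1$ space. The sequel [3] allows $\rho_3\ne0$ but excludes CIR volatility. I know of no later proof for the CIR model.

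We recover the threshold $\frac34$, the uniform bound in time, and the $H_0^1$ estimate with no weight in $x$, for every $\rho_3$ and including the Heston model. The proof uses no Malliavin calculus, no SPDE existence theory, and no result of [1–4].

Several ideas are borrowed. Conditioning on the volatility path, applying Cauchy–Schwarz against the volatility density, and smoothing in the variable $\sqrt y$ come from [1]. Killing at discrete times is the idea of the Trotter–Kato product formula. Lemma 4 is a variant of the local density bounds of Krühner and Xu [5], and we prove it directly.

## 2. Two one-dimensional lemmas

In this section $W$ is a Brownian motion. Let $\gamma$ and $a>0$ be deterministic continuous functions with $\gamma_0=0$. Put
$$A_t=\int_0^ta_s\,ds,\qquad Y_t=\gamma_t+\int_0^t\sqrt{a_s}\,dW_s,\qquad m_t=-\min_{[0,t]}Y.$$
If a density $q_0\in L^2(0,\infty)$ is moved by $Y$ and killed at zero, it becomes
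$$q_t(x)=E\big[q_0(x-Y_t)\,1\{x-Y_t>m_t\}\big].\tag{2}$$
This vanishes for $x\le0$. By independence of increments, the evolution can be restarted at any time.

**Lemma 3.** *For $s<t$ let $w(s,t)=\sqrt{A_t-A_s}+\max_{s\le v\le t}(\gamma_s-\gamma_v)$. Then, with a universal $C$,*
$$\int_s^ta_v\|q_v'\|^2\,dv\ \le\ \|q_s\|^2-\|q_t\|^2\ \le\ \|q_0\|^2\min\Big\{1,\frac{C\,w(s,t)}{\sqrt{A_t}}\Big\}.$$

*Proof.* For the first inequality we may take $s=0$. Define $q^n$ by (2), with $m_t$ replaced by $m^n_t=-\min_{j/n\le t}Y_{j/n}$. Between grid times, $q^n$ is translated and convolved with Gaussians. So Plancherel gives
$$\tfrac d{dt}\|q^n_t\|^2=-a_t\|(q^n_t)'\|^2.$$
At grid times it is multiplied by $1\{x>0\}$, which cannot increase its norm. Hence the inequality holds for $q^n$. For every $t$,
$$\|q^n_t-q_t\|\le E\|q_01_{(m^n_t,m_t]}\|\to0.$$
Lower semicontinuity of $g\mapsto\|g'\|$ and Fatou's lemma give the inequality for $q$.

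The second inequality is trivial if $A_s\le A_t/2$. Otherwise, the first provides $s_0\le s$ such that $g=q_{s_0}$ satisfies
$$\|g\|\le\|q_0\|,\qquad\|g'\|^2\le2\|q_0\|^2/A_t.$$
Restart $(Y,m)$ at time $s_0$. Take an independent copy $(\tilde Y,\tilde m)$ and put $\Delta=Y-\tilde Y$. Squaring (2) gives, for $v\ge s_0$,
$$\|q_v\|^2=E\,\Psi\big(\Delta_v,\max\{m_v,\tilde m_v-\Delta_v\}\big),\qquad\Psi(z,c)=\int_c^\infty g(x)g(x+z)\,dx.$$
Both partial derivatives of $\Psi$ are bounded by $\|g\|\|g'\|$, because $\sup g^2\le\|g\|\|g'\|$. It remains to note that
$$E|\Delta_t-\Delta_s|\le\sqrt2\,w(s,t),\qquad E|m_t-m_s|\le E\max_{s\le v\le t}(Y_s-Y_v)\le w(s,t).\qquad\square$$

**Lemma 4.** *Let $t\le\delta$ and $dV_s=\beta_s\,ds+dW_s$ on $[0,t]$. Suppose that $\beta$ is adapted and that $|\beta_s|\le\delta^{-1/2}$ whenever $|V_s|\le\sqrt\delta$. Suppose also that either $t=\delta$, or $V_0$ has a density bounded by $\delta^{-1/2}$ on $[-\sqrt\delta,\sqrt\delta]$. Then, with a universal $C$,*
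$$P(|V_t|\le\varepsilon)\le C\varepsilon/\sqrt\delta\qquad(\varepsilon>0).$$

*Proof.* By scaling take $\delta=1$. We may assume $\varepsilon\le\frac12$. Let
$$\Gamma(s,x)=s^{-1/2}e^{-x^2/2s},\qquad\Lambda(s,x)=4e^{-x^2/4s},\qquad\varphi=\Gamma+\Lambda.$$
Then $\Gamma_s=\frac12\Gamma_{xx}$, $|\Lambda_x|\le2s^{-1/2}$, and
$$\Lambda_s-\tfrac12\Lambda_{xx}=\Big(\frac1s+\frac{x^2}{2s^2}\Big)e^{-x^2/4s}\ge|\Gamma_x|.$$
Hence $-\varphi_s+\frac12\varphi_{xx}+|\varphi_x|\le2s^{-1/2}$.

Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. Both $\varphi$ and $\varphi_x$ are bounded on $|x|\ge\frac12$. So for $s\le2$, the function $\Phi=\chi\varphi$ satisfies the same inequality with right side $Cs^{-1/2}$. Itô's formula for $\Phi(t+\varepsilon^2-s,V_s)$ gives
$$e^{-1/2}\varepsilon^{-1}P(|V_t|\le\varepsilon)\le E\Phi(\varepsilon^2,V_t)\le E\Phi(t+\varepsilon^2,V_0)+C.$$
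The last expectation is at most $5$ if $t=1$. In the other case it is at most $\int\Phi\,dx\le\sqrt{2\pi}+8$. $\square$

## 3. Proof of Theorem 1

Replacing $\sigma$ by $4\sigma/\xi^2$, we may assume that $\xi=2$ and $\nu:=k\theta>3$. Then $Z=\sqrt\sigma$ stays positive by Feller's criterion, and
$$dZ=b(Z)\,dt+dB,\qquad b(z)=\frac{\nu-1}{2z}-\frac{kz}2.$$

Here is the idea. The process $Z$ spends time of order $\ell^\nu$ near a small level $\ell$. There the conditional density of $\sigma$ is at most of order $\ell^{-2}$, and $\|q\|^2$ decreases at rate at most of order $\ell^{-1}$. The product $\ell^{\nu-3}$ is summable over dyadic $\ell\le1$.

Fix $p\in(3,\nu)$. For $\ell\in2^{\mathbb Z}$ put
$$S_\ell=[\ell^2,4\ell^2),\qquad J_\ell=[\ell/2,4\ell].$$
Let $h^+_\ell$ and $h^-_\ell$ be the maximum and minimum of $h(z^2)$ over $z\in J_\ell$.

We estimate, on $S_\ell$, the contribution of the mass that starts in $S_\lambda$, where $\ell,\lambda\in2^{\mathbb Z}$. Write $P_y,E_y$ when $\sigma_0=y\in S_\lambda$. We use two conventions.

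* $M$ denotes a nonnegative random variable, determined by $y$ and the Brownian motions, such that $E_yM^n\le C_n(1+\ell+\lambda)^{C_n}$ for all $n$. It may change from line to line. Sums and products of such variables are of the same kind.
* $\lesssim$ means $\le$ up to a factor $C(1+\lambda)^C$.

Constants never depend on $\ell$, $\lambda$, $y$, or the time or time interval considered.

### Step 1. The probability of being at scale $\ell$

For $t\le T+1$,
$$E_y[M;\,Z_t\in J_\ell]\lesssim\Big(1+\frac{t+\lambda^2}{\ell^2}\Big)^{-p/2}.\tag{3}$$

To see this, put $c=1+2(1-e^{-kt})/(k\ell^2)$. The CIR Laplace transform [7, §6.2] and the inequality $e^{-x}\le(1+2x/\nu)^{-\nu/2}$ give
$$E_ye^{-\sigma_t/\ell^2}=c^{-\nu/2}\exp\Big(-\frac{ye^{-kt}}{c\,\ell^2}\Big)\le\Big(c+\frac{2ye^{-kt}}{\nu\ell^2}\Big)^{-\nu/2}.$$
So $\pi:=P_y(Z_t\in J_\ell)\le C(1+(t+\lambda^2)/\ell^2)^{-\nu/2}$.

The usual moment bounds for SDEs with linear growth also give $\pi\le C_j((1+\lambda)/(1+\ell))^j$ for every $j$. For large $n$, Hölder's inequality bounds the left side of (3) by $(\pi E_yM^n)^{1/n}\pi^{p/\nu}$. The first factor is $\lesssim1$, which proves (3).

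### Step 2. The volatility over a short time

Cut $[0,T]$ into closed intervals $I$ of length $\ell^2$, the last possibly shorter. Let $I^*$ be the set of times in $[0,T+1]$ within distance $\ell^2$ of $I$. For a Brownian motion $W$ define
$$\delta(W)=\ell^2K^{-4},\qquad K=C_0\Big(1+\ell+\sup_{s\ne t\in I^*}\frac{|W_t-W_s|}{\ell^{1/2}|t-s|^{1/4}}\Big).$$
Brownian scaling and Kolmogorov's criterion show that $\delta=\ell^2/M$. Since $|b|\le C(\ell+\ell^{-1})$ on $J_\ell$, a large constant $C_0$ ensures that
$$\sqrt\delta\le\min\{1,\ell/6\},\qquad\sqrt\delta\,\sup_{J_\ell}|b|\le\bar\rho_2,\qquad|W_t-W_s|\le\ell/4\tag{4}$$
for all $s,t\in I^*$ with $|t-s|\le\delta$. This has two consequences.

**(i)** *If $s\in I$ and $Z_s\in[\ell,2\ell]$, then $Z$ stays in $J_\ell$ during $[s,s+\delta(B)]$.*

Indeed, on this interval and before leaving $J_\ell$, it moves by at most $\ell/6+\ell/4<\ell/2$.

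**(ii)** *For $t\in I$, there is an $M$ determined by $B^0$ and $I$ such that*
$$\int_{S_\lambda}P_y(\sigma_t\in\cdot\mid\mathcal F^0)\,dy\le M\frac{\lambda^2}{\ell^2}\,\mathrm{Leb}\quad\text{on }S_\ell.\tag{5}$$

To prove this, take $\sigma_0$ uniform on $S_\lambda$ and independent of everything else. Freeze $\mathcal F^0$ and put $\delta=\delta(B^0)$. For $z\in[\ell,2\ell]$ let
$$V_s=\big(Z_s+\rho_2(B^0_t-B^0_s)-z\big)/\bar\rho_2,\qquad(t-\delta)^+\le s\le t.$$
Then $dV=\bar\rho_2^{-1}b(Z)\,ds+dB^1$. By (4), $|V_s|\le\sqrt\delta$ forces $Z_s\in J_\ell$, and the drift is then at most $\delta^{-1/2}$ in absolute value. For the case $t<\delta$, note that the density of $Z_0$ at $z'$ is at most $3/z'$. On $J_\ell$ this is at most $6/\ell\le\delta^{-1/2}$.

By Lemma 4, $Z_t$ has conditional density at most $C/\sqrt\delta$ on $[\ell,2\ell]$. So $\sigma_t$ has conditional density at most $M/\ell^2$ on $S_\ell$. Multiplying by $|S_\lambda|=3\lambda^2$ gives (5).

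### Step 3. The $x$-derivative along a volatility path

Under $P_y$, freeze everything except $W^1$. Then $Y$ has the form in Section 2, with
$$a_t=\bar\rho_1^2h^2(\sigma_t),\qquad\gamma_t=\int_0^t\big(r-\tfrac12h^2(\sigma_s)\big)ds+\rho_1\int_0^th(\sigma_s)\,dW^0_s.$$
Lemma 3 holds for every continuous $\gamma$, so $\rho_3$ plays no role. Define $q_t$ by (2) with $q_0=U_0(\cdot,y)$. We claim that
$$\int_I1\{\sigma_t\in S_\ell\}\,h^2(\sigma_t)\|q_t'\|^2dt\le\|q_0\|^2\min\Big\{1,\frac{\ell h^+_\ell}{\lambda h^-_\lambda}\Big\}\frac M{\ell^2}\int_{I^*}1\{Z_t\in J_\ell\}\,dt.\tag{6}$$

Let $\delta=\delta(B)$. Going from left to right, cover the closed set $\{t\in I:Z_t\in[\ell,2\ell]\}$ by disjoint intervals $[s,s+\delta)$ whose left endpoints lie in that set. By (i), their number is at most $\delta^{-1}\int_{I^*}1\{Z_t\in J_\ell\}\,dt$. So (6) follows from Lemma 3 once we show, with the same $M$ for all these intervals, that
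$$w(s,s+\delta)\le M\ell h^+_\ell,\qquad A_{s+\delta}\ge(\lambda h^-_\lambda)^2/M.$$

For the first bound, let $R=\int1\{Z\in J_\ell\}h(\sigma)\,dW^0$. A continuous local martingale is constant on any interval where its quadratic variation is constant. So by (i), $\int h(\sigma)\,dW^0$ has the same increments as $R$ on $[s,s+\delta]$. The Burkholder–Davis–Gundy inequality gives $\operatorname{osc}_{I^*}R\le M\ell h_\ell^+$. Since $r\ge0$ and $h$ has polynomial growth,
$$w(s,s+\delta)\le\ell h^+_\ell+\tfrac12(\ell h^+_\ell)^2+\operatorname{osc}_{I^*}R\le M\ell h^+_\ell.$$

For the second bound, apply (i) at scale $\lambda$ and time $0$. It keeps $Z$ in $J_\lambda$ up to a time $\delta'=\lambda^2/M$. Hence
$$A_{s+\delta}\ge(\bar\rho_1h^-_\lambda)^2\min\{s+\delta,\delta'\}.$$
If $s\ge\delta'$, we are done. Otherwise $Z_s\in J_\lambda\cap[\ell,2\ell]$, so $\ell\ge\lambda/4$ and $\delta\ge\lambda^2/M$. This proves (6).

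### Step 4. From paths to densities

Integrating out the initial condition and $W^1$ gives $\mu_t=\sum_\lambda\mu^\lambda_t$, where
$$\mu^\lambda_t(f)=\int_{S_\lambda}E_y\Big[\int f(x,\sigma_t)q_t(x)\,dx\Bigm|\mathcal F^0\Big]dy.$$
For $f$ supported in $\mathbb R\times S_\ell$, Cauchy–Schwarz and (5) give
$$|\mu^\lambda_t(f)|^2\le\|f\|^2_{L^2(\mathbb R\times S_\ell)}\,\frac{\lambda^2}{\ell^2}\int_{S_\lambda}E_y\big[M\|q_t\|^2;\,\sigma_t\in S_\ell\mid\mathcal F^0\big]dy.$$
If $f$ is also smooth and compactly supported in $x\in\mathbb R$, integrate by parts in $x$ first. This gives the same bound for $|\mu_t^\lambda(hf_x)|^2$, with $h^2(\sigma_t)\|q'_t\|^2$ in place of $\|q_t\|^2$. By $L^2$ duality, $\mu^\lambda_t$ has a density $u^\lambda_t$, and the two bounds control $u_t^\lambda$ and $h\,\partial_xu_t^\lambda$ in $L^2(\mathbb R\times S_\ell)$.

Now take expectations. For fixed $y$, the norm $\|q_0\|$ is $\mathcal G$-measurable, so it is independent of $(M,Z)$. Put
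$$N_\lambda=E\int_{S_\lambda}\|U_0(\cdot,y)\|^2dy,\qquad\kappa(z)=z^{-1}(1+z^{-2})^{1-p/2}.$$
Any fixed power $(1+\ell)^j$ can be absorbed in $M$. So $\|q_t\|\le\|q_0\|$ and (3) give
$$(1+\ell)^jE\int_{S_\ell}\|u^\lambda_t\|^2dy\lesssim\frac{\lambda^2}{\ell^2}\Big(1+\frac{\lambda^2}{\ell^2}\Big)^{-p/2}N_\lambda\le\kappa(\ell/\lambda)N_\lambda.\tag{7}$$
For the derivative, use (6) and (3), and sum over $I$. Each time lies in at most four of the sets $I^*$, and
$$\frac1{\ell^2}\int_0^\infty\Big(1+\frac{t+\lambda^2}{\ell^2}\Big)^{-p/2}dt=C\Big(1+\frac{\lambda^2}{\ell^2}\Big)^{1-p/2}.$$
Therefore
$$(1+\ell)^jE\int_0^T\!\!\int_{S_\ell}h^2\|\partial_xu^\lambda_t\|^2dy\,dt\lesssim\kappa(\ell/\lambda)\min\Big\{\frac\lambda\ell,\frac{h^+_\ell}{h^-_\lambda}\Big\}N_\lambda.\tag{8}$$

### Step 5. Summing over scales

Since $\kappa(z)\le\min\{z^{-1},z^{p-3}\}$ and $p>3$, we have $\sum_{i\in\mathbb Z}\kappa(2^i)^{1/2}<\infty$. Young's convolution inequality then gives, for any $n_\lambda\ge0$,
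$$\sum_\ell\Big(\sum_\lambda\sqrt{\kappa(\ell/\lambda)\,n_\lambda}\Big)^2\le C\sum_\lambda n_\lambda.$$
Apply the triangle inequality to $u=\sum_\lambda u^\lambda$ on each $S_\ell$, followed by this bound.

* For (a), use (7). The sequence $n_\lambda=(1+\lambda)^CN_\lambda$ is summable by (H1).
* For (b), multiply (8) by $\ell$ and use the first entry of the minimum. The same $n_\lambda$ works, with a larger $C$.
* For (c), divide (8) by $h^+_\ell$ and use the second entry. By (H2), $h^+_\ell\le C(1+\ell)^Ch^-_\ell$. Hence $h\le C(1+\ell)^Ch^2/h^+_\ell$ on $S_\ell$. Also by (H2), $n_\lambda=(1+\lambda)^CN_\lambda/h^-_\lambda$ is summable.

Since $h$ is bounded below on each $S_\ell$, part (b) shows that $u_t(\cdot,y)\in H^1(\mathbb R)$ almost everywhere. This function vanishes for $x<0$, so it lies in $H^1_0$.

Finally, let $f\in C_b^2$ with $f(0,\cdot)=0$. Then
$$f(X_t,\sigma_t)1\{\tau>t\}=f(X_{t\wedge\tau},\sigma_{t\wedge\tau}).$$
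Apply Itô's formula and condition on $\mathcal F^0$. All integrands are square integrable. The integrals against $W^1,B^1$ vanish, and the conditioning passes inside the others, as one checks on step processes and extends by the Itô isometry. This gives (1). $\square$

**Remark.** The convergence of the finite portfolio to $\mu$ is equally short. Given $\mathcal F^0$, the triples $(X^i,\sigma^i,\tau^i)$ of the assets are i.i.d., so their empirical law converges weakly almost surely. For bounded continuous $f$, the functional $f(X_t,\sigma_t)1\{\tau>t\}$ is continuous off $\{\tau=t\}\subset\{X_0=-Y_t\}$. These events are conditionally null for all $t$ at once, because $X_0$ has a density given $\mathcal F^0$ and $Y$.

## 4. Proof of Theorem 2

Again take $\xi=2$. Put $v(x,z)=2z\,u(x,z^2)$ and write $h$ for $h(z^2)$. Testing (1) with $g(x,\sqrt y)$, for $g\in C_c^\infty((0,\infty)^2)$, gives
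$$dv=\big[\tfrac12v_{zz}+\tfrac12h^2v_{xx}-(r-\tfrac12h^2)v_x+Q_z\big]dt-\rho_1hv_x\,dW^0-\rho_2v_z\,dB^0,$$
where $Q=\frac\rho2hv_x-bv$.

Fix a smooth $\chi$ supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$. Let $\phi(z)=\chi(z/\ell)$ and $\psi=\phi v$. Then
$$d\psi=\big[\tfrac12\psi_{zz}+\tfrac12h^2\psi_{xx}-(r-\tfrac12h^2)\psi_x+F_z+G\big]dt-\rho_1h\psi_x\,dW^0-\rho_2(\psi_z-\phi'v)\,dB^0,$$
with $F=\phi Q-\phi'v$ and $G=\frac12\phi''v-\phi'Q$.

We use the standard energy identity [6] for the triple $\mathbb V\subset\mathbb H\subset\mathbb V^*$. Here $\mathbb V=L^2(\mathbb R_z;H^1_0)$, and $\mathbb H=L^2((0,\infty)\times\mathbb R)$ has norm $|\cdot|$. Suppose that $d\zeta=f\,dt+g_1dW^0+g_2dB^0$ with $\zeta_0\in L^2(\Omega;\mathbb H)$. Suppose that $\zeta,f,g_i$ are adapted and square integrable on $\Omega\times[0,T]$, with values in $\mathbb V,\mathbb V^*,\mathbb H$ respectively. Then
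$$E|\zeta_T|^2=E|\zeta_0|^2+E\int_0^T\big(2\langle f,\zeta\rangle+|g_1|^2+2\rho_3\langle g_1,g_2\rangle+|g_2|^2\big)dt.$$

Let a superscript $\varepsilon$ denote mollification in $z$. The identity applies to $\psi^\varepsilon$, since $h$, $1/h$ and $b$ are bounded on $J_\ell$. It gives
$$E\int_0^T|\psi^\varepsilon_z|^2\le E|\psi_0|^2+E\int_0^T\Big[D_\varepsilon+2|F||\psi^\varepsilon_z|+2|G||\psi|+\big(|\rho_2||\psi^\varepsilon_z|+|\phi'v|+|h\psi_x|\big)^2\Big],$$
where
$$D_\varepsilon=-\langle(h^2\psi_x)^\varepsilon,\psi_x^\varepsilon\rangle-\langle((2r-h^2)\psi_x)^\varepsilon,\psi^\varepsilon\rangle.$$
Since $\int\psi\psi_x\,dx=0$, we have $D_\varepsilon\to-|h\psi_x|^2\le0$ in $L^1(\Omega\times[0,T])$.

As $|\rho_2|<1$, Young's inequality absorbs the terms containing $\psi^\varepsilon_z$ into the left side. Let $\varepsilon\to0$, and use $|\phi'|\le C/\ell$, $|\phi''|\le C/\ell^2$ and $|b|\le C(z+z^{-1})$. We find that $\psi_z$ exists and
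$$E\int_0^T\!\!\int_\ell^{2\ell}\|v_z\|^2\le CE\int_{J_\ell}\|v_0\|^2+CE\int_0^T\!\!\int_{J_\ell}\big[(z^{-2}+z^2)\|v\|^2+h^2\|v_x\|^2\big],$$
with $C$ independent of $\ell$. Multiply by $\ell^{2\alpha-3}$ and sum over $\ell\in2^{\mathbb Z}$. The theorem follows from
$$\int y^\alpha u_y^2\,dy=\tfrac18\int z^{2\alpha-3}(v_z-v/z)^2dz,\qquad\int y^\beta u^2\,dy=\tfrac12\int z^{2\beta-1}v^2dz,$$
and from the second identity applied to $hu_x$ and to $U_0$. $\square$

## 5. Why the initial hypotheses are needed

This section is not used in the proofs above.

**(H1) is necessary.** Almost surely $\mu_t\to\mu_0$ weakly as $t\downarrow0$. By lower semicontinuity of the weighted $L^2$ norm and Fatou's lemma, (a) implies (H1), even if (a) is stated with an essential supremum. The printed hypotheses of [1, Theorem 4.3] allow $X_0=\sigma_0$ with a smooth density supported in $[1,2]$. In that case (H1) fails, and so does the conclusion.

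**The integral condition in (H2) cannot be dropped.** Let $h_1=\min(h,1)$, and fix a nonrandom bounded density $p_0$ for $\sigma_0$. Suppose that $E\int_0^T\!\iint y^\alpha h_1u_x^2<\infty$ whenever $U_0=u_0p_0$ with $u_0\in L^2(1,2)$ a probability density. By linearity and the closed graph theorem,
$$\int_0^T\!\!\iint y^\alpha h_1|\partial_xEu|^2\le C\|u_0\|^2$$
for all complex $u_0\in L^2(1,2)$.

Take $u_0=e^{i\eta x}1_{(1,2)}$, substitute $t=s/\eta^2$, and let $\eta\to\infty$. Given $\sigma_0=y$, the variable $\eta Y_{s/\eta^2}$ converges in law to $N(0,sh^2(y))$. Hence, as distributions,
$$\eta^{-1}e^{-i\eta x}\partial_xEu_{s/\eta^2}\ \to\ i\,1_{(1,2)}(x)\,p_0(y)\,e^{-sh^2(y)/2}.$$
Lower semicontinuity and integration over $s>0$ give $\int y^\alpha h_1p_0^2/h^2\,dy<\infty$. Together with (H1), this is the integral condition in (H2). It fails at $\alpha=0$ for $h=y^3$, $p_0=ye^{-y}$ and $k\theta=\xi^2$, although the printed hypotheses hold there.
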